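\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}

\def\Proof{{\sl Proof.}\ }
\def\Aut{\mathrm{Aut}}
\def\ad{\mathrm{ad}}
\def\Lw{\mathrm{Lw}}

\title[Automorphisms of a left-symmetric enveloping algebra]{Automorphisms of a universal left-symmetric enveloping algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U_n$ be the universal multiplicative enveloping algebra of the $n$-dimensional left-symmetric algebra over a field $K$ in which all products are zero. Zhangazinova, Naurazbekova, and Umirbaev proved that $U_n$ and $K[l_1,\ldots,l_n]$ have isomorphic automorphism groups if $n\geq 2$ and $K$ has characteristic $0$. We give a short, self-contained proof, which compares two estimates for the degree of an iterated commutator. It makes no use of locally nilpotent derivations and is valid over every field. In characteristic $0$ we deduce that the locally nilpotent derivations of the two algebras correspond bijectively.
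\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quadratic algebras that arise as quantizations often have very few automorphisms \cite{AC92,Yak13}. Polynomial algebras behave quite differently. Their automorphisms are tame in two variables \cite{Jung,Kulk}, while wild ones appear in three variables in characteristic zero \cite{SU}. Some noncommutative algebras turn out to have exactly the automorphism group of a polynomial algebra. The classical example is the free associative algebra of rank two \cite{Czer,ML}.

Recall that {\em left-symmetric algebras} are defined by the identity
$$(xy)z-x(yz)=(yx)z-y(xz).$$
In 2004, D. Kozybaev and U. Umirbaev \cite{KU} found linear bases for the universal multiplicative enveloping algebras in the opposite, right-symmetric, variety.

Take the $n$-dimensional algebra over a field $K$ whose products all vanish. Its universal multiplicative enveloping algebra $U_n$ in the left-symmetric variety is the unital associative algebra with generators $l_1,\ldots,l_n,r_1,\ldots,r_n$ and defining relations
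\begin{equation}\label{rel}
[l_i,l_j]=0,\qquad [r_i,l_j]=r_ir_j,\qquad 1\leq i,j\leq n,
\end{equation}
where $[x,y]=xy-yx$ (see \cite[Section 2]{ZNU}). The elements $l_i$ generate a polynomial algebra $L_n$, and the elements $r_i$ generate a free associative algebra $R_n$.

In 2025, D. Zhangazinova, A. Naurazbekova, and U. Umirbaev \cite[Theorem 3]{ZNU} proved that $\Aut(U_n)\cong\Aut(L_n)$ for $n\geq 2$ in characteristic zero. They embed $\Aut(L_n)$ into $\Aut(U_n)$ by an explicit formula, and the difficulty lies in the surjectivity of this embedding. To obtain it, they solve a system of commutator equations in $U_n$. They then show that a locally nilpotent derivation which is zero modulo $r_1,\ldots,r_n$ must vanish, by an analysis of three cases, one of which uses Bergman's centralizer theorem. Next they prove that certain triangular derivations of $L_n$ have unique locally nilpotent extensions, and finally they conjugate these extensions by the given automorphism. We know of no other proof.

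The purpose of this paper is to replace these steps by one comparison of degrees, which works over an arbitrary field. Give each $l_i$ degree $\sqrt2$ and each $r_i$ degree $1$. Let $a$ and $b$ be the images of $l_j$ and $r_j$ under an automorphism. The relations \eqref{rel} imply that $\deg b<\deg a$ and that the degrees of iterated commutators with $a$ grow at rate at most $\deg b$. But if the highest part of $a$ involves some $r_i$, then the rate $\deg a$ is attained. Hence the highest part of $a$ lies in $L_n$, and the theorem reduces to a linear computation.

The embedding, the reduction modulo $r_1,\ldots,r_n$, and the final linear computation come from \cite{ZNU}. We prove everything that we use. The study of automorphisms through weighted leading terms and iterated inner derivations goes back to J. Dixmier's 1968 work on the Weyl algebra \cite{Dix}. The new ingredient is the argument of Section 4.

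The sections are arranged as follows. Section 2 introduces a basis and the degree function, and Section 3 lifts automorphisms of $L_n$ to $U_n$. The degree estimates occupy Section 4, and the main theorem is proved in Section 5. In Section 6 we derive from it a description of the locally nilpotent derivations of $U_n$ in terms of those of $L_n$.

\section{Basis and degree function of $U_n$}

Unless stated otherwise, $K$ is an arbitrary field. Put $L_n=K[l_1,\ldots,l_n]$ and $R_n=K\langle r_1,\ldots,r_n\rangle$. By a {\em monomial} $u$ we mean a product of the $l_i$, and by a {\em word} $v$ a product of the $r_i$. Both may be empty, and $|u|,|v|$ denote their lengths. Let
$$F_n=L_n\otimes R_n$$
be the free associative algebra on $r_1,\ldots,r_n$ with central coefficients in $L_n$. The products $uv$ form a linear basis of $F_n$.

The first lemma is known; see \cite{KU} and \cite[Lemma 2]{ZNU}.

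\begin{lemma}\label{basis}
The products $uv$ form a linear basis of $U_n$. In $U_n$ we have
\begin{equation}\label{prod}
(u_1v_1)(u_2v_2)=(u_1u_2)(v_1v_2)+h,
\end{equation}
where $h$ is a linear combination of products $uv$ with $|u|<|u_1u_2|$ and $|u|+|v|=|u_1u_2|+|v_1v_2|$.
\end{lemma}
\Proof Let $\delta_j$ be the $L_n$-linear derivation of $F_n$ with $\delta_j(r_i)=r_ir_j$. For a word $v$, the element $\delta_j(v)$ is a sum of words of length $|v|+1$, and \eqref{rel} gives $vl_j=l_jv+\delta_j(v)$ in $U_n$. Moving the letters of $u_2$ to the left by this rule yields \eqref{prod}. In particular, the products $uv$ span $U_n$.

The derivations $\delta_j$ commute, since $\delta_k\delta_j(r_i)=r_i(r_kr_j+r_jr_k)$. Also $\delta_j(pr_i)=\delta_j(p)r_i+pr_ir_j$ for $p\in F_n$. Therefore the rules
$$p\cdot r_i=pr_i,\qquad p\cdot l_j=l_jp+\delta_j(p)$$
respect \eqref{rel} and make $F_n$ a right $U_n$-module. As $1\cdot(uv)$ is the basis element $uv$ of $F_n$, the products $uv$ are linearly independent in $U_n$. $\Box$

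\medskip

Thus $L_n$ and $R_n$ are subalgebras of $U_n$. Set
$$\deg(uv)=\sqrt2\,|u|+|v|.$$
This defines a grading of the algebra $F_n$. Since $\sqrt2$ is irrational, {\em all words that occur in the homogeneous elements of a given degree have the same length}.

The {\em leading word} $\Lw(p)$ of a nonzero homogeneous $p\in F_n$ is the lexicographically greatest word whose coefficient in $L_n$ is nonzero. If $v,w$ are words occurring in homogeneous elements $p,q$, then the coefficient of $vw$ in $pq$ is the product of their coefficients. Since $L_n$ is a domain, we obtain
\begin{equation}\label{lw}
pq\neq0,\qquad \Lw(pq)=\Lw(p)\Lw(q).
\end{equation}

Write a nonzero $g\in U_n$ in the basis of Lemma \ref{basis}. Let $\deg g$ be the greatest degree of its terms, and let $\widehat g$ be the sum of the terms of this degree, {\em regarded as an element of $F_n$}. Put $\deg 0=-\infty$.

\begin{lemma}\label{degree}
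Let $g,h\in U_n$ be nonzero. Then $\deg(gh)=\deg g+\deg h$ and $\widehat{gh}=\widehat g\,\widehat h$. Consequently, $\deg[g,h]\leq\deg g+\deg h$, with equality if and only if $[\widehat g,\widehat h]\neq0$ in $F_n$. In that case $\widehat{[g,h]}=[\widehat g,\widehat h]$.
\end{lemma}
\Proof Since $\sqrt2>1$, the remainder in \eqref{prod} has smaller degree than $(u_1u_2)(v_1v_2)$. So $gh$ is the sum of $\widehat g\,\widehat h$ and terms of smaller degree, and $\widehat g\,\widehat h\neq0$ by \eqref{lw}. Subtracting the same expression for $hg$ gives the statements about $[g,h]$. $\Box$

\section{Lifting of polynomial automorphisms}

The statements of this section are those of \cite[Lemma 6, Corollary 2, and Proposition 1]{ZNU}.

Let $I_n$ be the ideal of $U_n$ generated by $r_1,\ldots,r_n$. By \eqref{rel}, $U_n/I_n\cong L_n$. Hence $I_n$ is spanned by the products $uv$ with $v$ nonempty.

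\begin{lemma}\label{ideal}
Every automorphism $\theta$ of $U_n$ satisfies $\theta(I_n)=I_n$, and so induces an automorphism $\overline\theta$ of $L_n$.
\end{lemma}
\Proof The quotient $U_n/I_n$ is a commutative domain. Thus $\theta(r_i)^2=[\theta(r_i),\theta(l_i)]$ lies in $I_n$, and then so does $\theta(r_i)$. The same holds for $\theta^{-1}$. $\Box$

\medskip

For $f\in L_n$ put
$$df=\sum_{s=1}^n\frac{\partial f}{\partial l_s}\,r_s\in I_n.$$
Then $dl_i=r_i$ and $d(fg)=f\,dg+g\,df$.

\begin{lemma}\label{diff}
$[df,g]=df\cdot dg$ in $U_n$ for all $f,g\in L_n$.
\end{lemma}
\Proof The coefficients $\partial f/\partial l_s$ commute with $g$, so it is enough to show that $[r_i,g]=r_i\,dg$ for all $i$ and all monomials $g$. This is clear for $g=1$. If it holds for $g$, then
\begin{align*}
[r_i,l_jg]&=r_ir_jg+l_jr_i\,dg=r_i(gr_j+r_j\,dg)+l_jr_i\,dg\\
&=r_igr_j+r_il_j\,dg=r_i\,d(l_jg).\qquad\Box
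\end{align*}

\begin{pr}\label{lift}
For every $\varphi\in\Aut(L_n)$ the formulas
$$\varphi^*(l_i)=\varphi(l_i),\qquad \varphi^*(r_i)=d\varphi(l_i)$$
define an automorphism of $U_n$ that induces $\varphi$. The map $\varphi\mapsto\varphi^*$ is an injective group homomorphism.
\end{pr}
\Proof By Lemma \ref{diff}, the elements $\varphi(l_i)$ and $d\varphi(l_i)$ satisfy \eqref{rel}, so $\varphi^*$ is an endomorphism. The chain rule gives $\varphi^*(df)=d\varphi(f)$ for $f\in L_n$. Hence $\varphi^*\psi^*$ and $(\varphi\psi)^*$ agree on the generators. Since $\mathrm{id}^*=\mathrm{id}$, each $\varphi^*$ is invertible. Its restriction to $L_n$ is $\varphi$, which proves the remaining claims. $\Box$

\section{Inner derivations of $U_n$}

For $a,g\in U_n$ write $\ad_a(g)=[a,g]$.

\begin{lemma}\label{smaller}
If $a,b\in U_n$ are nonzero and $[b,a]=b^2$, then $\deg b<\deg a$.
\end{lemma}
\Proof Lemma \ref{degree} gives $2\deg b\leq\deg a+\deg b$. Suppose that $\deg a=\deg b$. Then $[\widehat b,\widehat a]=\widehat b^{\,2}$ in $F_n$ by the same lemma, and all words of $\widehat a$ and $\widehat b$ have one and the same length. Take a word $v$ with a nonzero coefficient $f\in L_n$ in $\widehat b$, and let $g\in L_n$ be its coefficient in $\widehat a$. The coefficient of $vv$ is $fg-gf=0$ in $[\widehat b,\widehat a]$, but it is $f^2\neq0$ in $\widehat b^{\,2}$. This is a contradiction. $\Box$

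\medskip

A nonconstant element of a free associative algebra of rank at least two never defines a locally nilpotent inner derivation. The next lemma is a quantitative form of this familiar fact.

\begin{lemma}\label{lower}
Let $n\geq2$, and let $a\in U_n$ be nonzero with $\widehat a\notin L_n$. Then there is an index $s$ such that
$$\deg\ad_a^k(r_s)=1+k\deg a\quad\text{for all }k\geq0.$$
\end{lemma}
\Proof The word $w=\Lw(\widehat a)$ is nonempty. Choose $r_s$ different from its first letter, and put $g_k=\ad_a^k(r_s)$. We show by induction that $\deg g_k=1+k\deg a$ and that $\Lw(\widehat{g_k})$ does not commute with $w$. For $k=0$ this follows from the choice of $s$.

Assume that it holds for $k$, and put $v=\Lw(\widehat{g_k})$. By \eqref{lw}, the products $\widehat a\,\widehat{g_k}$ and $\widehat{g_k}\,\widehat a$ have the distinct leading words $wv$ and $vw$. Their difference is therefore nonzero, and its leading word is $wv$ or $vw$. By Lemma \ref{degree}, this difference is $\widehat{g_{k+1}}$, and $\deg g_{k+1}=\deg g_k+\deg a$. If $wv$ or $vw$ commuted with $w$, then cancelling $w$ would give $vw=wv$, which is false. $\Box$

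\begin{lemma}\label{upper}
Let $\theta\in\Aut(U_n)$, $a=\theta(l_j)$, and $b=\theta(r_j)$. For every $g\in U_n$ there is a constant $C$ such that
$$\deg\ad_a^k(g)\leq C+k\deg b\quad\text{for all }k\geq0.$$
\end{lemma}
\Proof Since $\theta$ is surjective, we may assume by linearity that $g=\theta(y)$, where $y$ is a product of generators. We have $\ad_{l_j}(l_i)=0$ and $\ad_{l_j}(r_i)=-r_ir_j$. By the Leibniz rule, $\ad_{l_j}^k(y)$ is a linear combination of products obtained from $y$ by inserting $k$ factors $r_j$. By Lemma \ref{degree}, $\theta$ sends each such product to an element of degree $\deg g+k\deg b$. It remains to note that $\ad_a^k(g)=\theta(\ad_{l_j}^k(y))$. $\Box$

\begin{pr}\label{key}
Let $n\geq2$ and $\theta\in\Aut(U_n)$. Then for every $j$,
$$\deg\theta(r_j)<\deg\theta(l_j)\qquad\text{and}\qquad\widehat{\theta(l_j)}\in L_n.$$
\end{pr}
\Proof Put $a=\theta(l_j)$ and $b=\theta(r_j)$. Then $[b,a]=b^2$, so $\deg b<\deg a$ by Lemma \ref{smaller}. If $\widehat a\notin L_n$, then Lemmas \ref{lower} and \ref{upper} give $1+k\deg a\leq C+k\deg b$ for all $k$. This fails for large $k$. $\Box$

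\section{Automorphisms of $U_n$ for $n\geq2$}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $K$ be any field and let $n\geq2$. Then $\varphi\mapsto\varphi^*$ is an isomorphism of $\Aut(L_n)$ onto $\Aut(U_n)$.
\end{theorem}
\Proof By Proposition \ref{lift}, only surjectivity remains. Let $\theta\in\Aut(U_n)$. After multiplying $\theta$ by the inverse of $(\overline\theta)^*$, we may assume that $\overline\theta=\mathrm{id}$, and we must show that $\theta=\mathrm{id}$. By Lemma \ref{ideal},
$$\theta(l_j)=l_j+c_j,\qquad\theta(r_j)=b_j,\qquad\text{where } b_j,c_j\in I_n.$$
The only term of $\theta(l_j)$ that lies in $L_n$ is $l_j$. Hence Proposition \ref{key} gives $\widehat{\theta(l_j)}=l_j$ and
$$\deg c_j<\sqrt2,\qquad\deg b_j<\sqrt2.$$
The only basis elements of $I_n$ of degree less than $\sqrt2$ are $r_1,\ldots,r_n$. So all $b_j$ and $c_j$ lie in $V=Kr_1+\cdots+Kr_n$.

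In particular, $[b_i,l_j]=b_ir_j$, and the relation $[b_i,l_j+c_j]=b_ib_j$ becomes
\begin{equation}\label{linear}
b_i(r_j+c_j-b_j)=c_jb_i.
\end{equation}
This is an equality in the subspace $V\otimes V$ of the free algebra $R_n$. If $c_j\neq0$, then both sides are nonzero decomposable tensors, so $b_i\in Kc_j$ for every $i$. This is impossible, because $b_1=\theta(r_1)$ and $b_2=\theta(r_2)$ are linearly independent. Thus $c_j=0$, and \eqref{linear} gives $b_j=r_j$. $\Box$

\medskip

The hypothesis $n\geq2$ was used in Lemma \ref{lower} and in the last step, and it is necessary. The algebra $U_1$ is the Jordan plane, and its automorphism $l_1\mapsto l_1+r_1$, $r_1\mapsto r_1$ does not preserve $L_1$. For this case see \cite{Shi} and \cite[Section 7]{ZNU}.

\section{Locally nilpotent derivations of $U_n$}

The results on derivations that serve as tools in \cite{ZNU} now follow from Theorem \ref{main}. Part $(b)$ below contains \cite[Theorem 2 and Proposition 2]{ZNU}. Part $(a)$ settles a question raised in \cite[Section 4]{ZNU}.

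\begin{corol}
$(a)$ Every derivation $E$ of $L_n$ extends to a derivation $E^*$ of $U_n$ with $E^*(r_i)=dE(l_i)$.

$(b)$ If $n\geq2$ and $K$ has characteristic zero, then $E\mapsto E^*$ is a bijection between the locally nilpotent derivations of $L_n$ and those of $U_n$.
\end{corol}
\Proof Put $e_i=E(l_i)$. Lemma \ref{diff} gives
$$[de_i,l_j]+[r_i,e_j]=de_i\cdot r_j+r_i\cdot de_j,$$
and clearly $[e_i,l_j]+[l_i,e_j]=0$. So $E^*$ is compatible with \eqref{rel}, which proves $(a)$.

The identity $E^*(df)=dE(f)$ holds for $f=l_i$, and the product rule for $d$ extends it to all $f\in L_n$. Thus $(E^*)^k(r_i)=dE^k(l_i)$, and $E^*$ is locally nilpotent whenever $E$ is.

Conversely, let $D$ be a locally nilpotent derivation of $U_n$. For each $t\in K$, Theorem \ref{main} applied to the automorphism $\exp(tD)$ gives
$$\exp(tD)(l_i)\in L_n,\qquad\exp(tD)(r_i)=d\bigl(\exp(tD)(l_i)\bigr).$$
These expressions are polynomials in $t$, and $K$ is infinite. Taking the coefficients of $t$, we get $D(l_i)\in L_n$ and $D(r_i)=dD(l_i)$. Hence $D=E^*$, where $E$ is the restriction of $D$ to $L_n$. $\Box$

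\end{document}
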